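\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}

\title{Rational singularities for quiver moment maps beyond total negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dd$ be the dimension vector of a simple module over a preprojective algebra. We show that the zero-fiber of the moment map has rational singularities if $-(\dd,\epsilon_i)>d_i/2$ at every vertex, with an additive correction at vertices carrying exactly one loop. The constant $1/2$ cannot be lowered below $1/4$. For a class of quivers containing all totally negative quivers and all wild Kronecker quivers, we determine exactly which such $\dd$ give rational singularities: the only obstruction is a configuration of type $\widetilde D_4$. We apply these results to moduli of objects in 2-Calabi-Yau categories and to counts of jets.
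\end{abstract}

\section{Introduction}

Let $X(Q,\dd)=\mu_{Q,\dd}^{-1}(0)$ be the zero-fiber of the moment map of a quiver $Q$ in dimension $\dd$, over an algebraically closed field of characteristic zero. Crawley-Boevey \cite{CB01} determined the set $\Sigma_Q$ of dimension vectors of simple modules over the preprojective algebra. He also proved that $X(Q,\dd)$ is an integral complete intersection for $\dd\in\Sigma_Q$. We ask for which $\dd\in\Sigma_Q$ this variety has rational singularities. This property governs the asymptotics of counts of jets over finite fields \cite{Wys17,Ver24}, and it is used in the chiral quantization of quiver varieties \cite{CSYZ26}.

Rational singularities are known when all $d_i=1$ \cite{Wys17,Ver24,HSS24}. Following Aizenbud and Avni \cite{AA16}, Budur \cite{Bud21} treated the quiver with one vertex and at least two loops. Vernet \cite{Ver24} extended Budur's argument to totally negative quivers, that is, quivers with at least two loops at each vertex and an arrow between any two vertices. Herbig, Schwarz and Seaton \cite{HSS24} gave criteria for arbitrary reductive groups in terms of slice representations. Coman, Shim, Yamazaki and Zhou \cite{CSYZ26} applied dimension criteria on auxiliary quivers to families of framed quivers.

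\paragraph*{A numerical criterion}

Write $\langle\,,\rangle$ for the Euler form, $(\,,)$ for its symmetrization and $\epsilon_i$ for the coordinate vectors. If $\dd\in\Sigma_Q$ is not a coordinate vector, then $-(\dd,\epsilon_i)\geq0$ for all $i$. For a totally negative quiver one has $-(\dd,\epsilon_i)\geq2d_i$. Our main result asks for much less, and needs no loops.

\begin{thm}\label{A}
Let $Q$ be a quiver and $\dd\in\Sigma_Q$. Suppose that every vertex $i$ with $d_i\geq2$ satisfies
\[
-(\dd,\epsilon_i)>d_i/2,
\]
and moreover $-(\dd,\epsilon_i)\geq d_i/2+2$ if $i$ carries exactly one loop. Then $X(Q,\dd)$ has rational singularities.
\end{thm}

A hypothesis of this order of magnitude is necessary.

\begin{thm}\label{B}
Suppose that $\dd\in\Sigma_Q$ is not a coordinate vector and that $X(Q,\dd)$ has rational singularities. Then
\[
2(1-\langle\dd,\dd\rangle)>\sum_i\lfloor d_i^2/4\rfloor .
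\]
Theorem \ref{A} becomes false if $d_i/2$ is replaced by $cd_i$ with $c<1/4$.
\end{thm}

To compare with earlier methods, consider the ratio of $\dim R(Q,\dd)$ to $\dim\mathrm{GL}(\dd)-1$, where $R(Q,\dd)$ is the representation space. A quiver without loops can be oriented acyclically, and the null cone then contains $R(Q,\dd)$. The bound on the null cone required in \cite{Bud21,Ver24} can therefore hold for such a quiver only if the ratio exceeds $2$. Theorem \ref{A} reaches down to $5/4$, and Theorem \ref{B} asymptotically excludes all ratios below $9/8$. We do not determine the optimal constant in Theorem \ref{A}; it lies between $1/4$ and $1/2$.

\paragraph*{A classification}

We deduce Theorem \ref{A} from a more flexible statement, Theorem \ref{main}, which allows $(\dd,\epsilon_i)=0$ at some vertices. This gives a complete answer for many quivers. Say that $Q$ has \emph{property (H)} if no vertex has exactly one loop, and no two vertices without loops are joined by exactly one or two arrows. A \emph{bridge} is an arrow whose removal disconnects the quiver. Call a vertex $i$ \emph{exceptional} for $\dd$ if $d_i=2$ and $\supp(\dd)$ has exactly four arrows at $i$, each of which is a bridge of $\supp(\dd)$ joining $i$ to a vertex of dimension $1$.

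\begin{thm}\label{C}
Suppose that $Q$ has property (H) and let $\dd\in\Sigma_Q$. Then $X(Q,\dd)$ has rational singularities if, and only if, no vertex is exceptional for $\dd$.
\end{thm}

Exceptional vertices never occur for totally negative quivers, so this contains the main theorem of \cite{Ver24}. They never occur for Kronecker quivers with at least three arrows either, so there too every $\dd\in\Sigma_Q$ gives rational singularities.

\paragraph*{Method}

We do not use induction on \'etale slices. A Fourier transform, analogous to those in \cite{Hau06,Wys17}, reduces the problem to an inequality for divisorial valuations on the Lie algebra. We triangularize the generic element of the Lie algebra and prove this inequality one arrow at a time. Two ingredients adapt known ideas. Lemma \ref{minors} uses minors as coordinates on triangular matrices, as in \cite{BFZ96}. The differentiation in Lemma \ref{column} is a valuative form of the tangent space argument for rank strata in \cite{AKZ21,CM21}. The jets behind Theorem \ref{B} are related to Guralnick's commuting triples \cite{Gur92} and to the reducibility of jet schemes of commuting pairs \cite{SS09}.

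Section \ref{prelim} contains the two general criteria that we use. Theorems \ref{A} and \ref{C} are proved in Section \ref{core}. Section \ref{appl} contains the proof of Theorem \ref{B} and the applications.

\section{Preliminaries}\label{prelim}

\subsection{Geometry of quiver moment maps}

Since $X=X(Q,\dd)$ is defined over $\mathbb Q$, we may work over $\CC$. We replace $Q$ by $\supp(\dd)$ when convenient. Put $V=R(Q,\dd)$ and let $\g\subset\gl(\dd)$ be the subalgebra of total trace zero. An element $\xi\in\gl(\dd)$ acts on $V$ by an operator $\xi_V$, and the moment map is
\[
\mu:V\times V^*\to\g^*,\qquad \mu(x,y)(\xi)=y(\xi_Vx).
\]
Note that $\dim V-\dim\g=1-\langle\dd,\dd\rangle$.

\begin{prop}[{\cite[Thms. 1.2, 5.6, 8.1]{CB01}}]\label{CB}
\leavevmode
\begin{enumerate}
\item If $\dd\in\Sigma_Q$, then $X$ is an integral complete intersection of dimension $2\dim V-\dim\g$.
\item If $\dd\in\Sigma_Q$, then $(\ee,\dd-\ee)\leq-2$ for all $0<\ee<\dd$.
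\item If $\dd$ has connected support and no entry equal to $1$, if $(\dd,\epsilon_i)\le0$ for all $i$, and if $\langle\dd,\dd\rangle<0$, then $\dd\in\Sigma_Q$.
\end{enumerate}
\end{prop}

Part 2 has the following consequences for $\dd\in\Sigma_Q$. The support of $\dd$ is connected, so $\g$ acts faithfully on $V$. No bridge joins two vertices of dimension $1$. Finally, $(\dd,\epsilon_i)\leq0$ unless $\dd=\epsilon_i$.

\subsection{An obstruction to rational singularities}

Musta\c{t}\u{a} \cite[Thm. 0.1]{Mus01} proved that a local complete intersection variety has rational singularities if, and only if, all its jet schemes are irreducible.

\begin{lem}\label{obstr}
Let $\dd\in\Sigma_Q$ and $A=\CC[t]/(t^m)$. Suppose that $Z\subset\g(A)\setminus\{0\}$ is a non-empty constructible set, and that every $\xi\in Z$ acts on $V(A)$ with $\CC$-rank at most $\dim Z$. Then $X$ does not have rational singularities.
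\end{lem}

\begin{proof}
For $x\in V(A)$, the maps $\xi\mapsto\xi_Vx$ and $y\mapsto\mu(x,y)$ are transposes over $\CC$, for the pairings given by the coefficient of $t^{m-1}$. So the dimensions of their kernels differ by $m(\dim V-\dim\g)$. The case $m=1$ and Proposition \ref{CB} show that the closed set $V_0\subset V$ of points with non-zero stabilizer in $\g$ is proper.

If $\xi\ne0$ kills $x\in V(A)$, then the lowest coefficient of $\xi$ kills $x\bmod t$. Hence the pairs $(\xi,x)$ with $\xi_Vx=0$ and $x\bmod t\in V_0$ form a set of dimension at least $m\dim V$. The part of $X(A)$ lying over $V_0$ is therefore a proper closed subset of dimension at least $m\dim X$. The open set of jets based at smooth points has dimension $m\dim X$, so $X(A)$ is reducible.
\end{proof}

\begin{cor}\label{exc}
If $\dd\in\Sigma_Q$ has an exceptional vertex $i$, then $X$ does not have rational singularities.
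\end{cor}

\begin{proof}
Take $m=2$. Removing $i$ leaves four connected components. Let $\xi$ be a scalar $ta_k$ on the $k$-th component. Let $\xi_i=\nu+t\eta$, where $\nu\neq0$ is nilpotent and $\tr(\nu\eta)=0$. Such elements of total trace zero form a set of dimension $4+2+3-1=8$. Each matrix $\xi_i-ta_k$ has a unit entry and determinant zero in $A$, so it has $\CC$-rank $2$. As $\xi$ acts by zero on the arrows away from $i$, it has rank $8$ on $V(A)$.
\end{proof}

\subsection{A valuative criterion}

Let $F\supset\CC$ be a field with a normalized discrete valuation $v$, trivial on $\CC$. Write $\OO$ for the valuation ring and $\deg=-v$. Matrices with entries in $\OO$ are called \emph{integral}. For a lattice $T\subset F^n$, let $\vol T$ be the degree of the determinant of a basis.

For a square matrix $M$, let $\deg_lM$ be the largest degree of an $l\times l$ minor, with $\deg_0M=0$. The \emph{height} of $M$ is $\hgt M=\max_l\deg_lM$. By Smith normal form, it is the colength of $\{x\in\OO^n: Mx\in\OO^n\}$ in $\OO^n$. It is unchanged by transposition, by conjugation under $\mathrm{GL}_n(\OO)$ and by adding an integral matrix. The height of a block triangular matrix is at least the sum of the heights of its diagonal blocks. For square matrices $B,B'$, we write $\hgt(B,B')=\hgt(B',B)$ for the height of the operator $y\mapsto By-yB'$.

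A $\CC$-derivation $D$ of $F$ is \emph{bounded} if $\deg Df\leq\deg f$ for all $f$. The extension of a bounded derivation to a finite extension of valued fields is again bounded. Indeed, after completion it suffices to treat two cases. In the unramified case one adjoins a root $\theta$ of $P\in\OO[z]$ with $P'(\theta)$ a unit, and $D\theta=-(DP)(\theta)/P'(\theta)$ is integral. In the totally ramified case $\pi^e=t$ for a uniformizer $t$, and $D\pi/\pi=Dt/(et)$ is integral.

\begin{prop}\label{val}
Let $\dd\in\Sigma_Q$ and suppose that $X$ does not have rational singularities. Then there are a field $F$ as above and $\xi\in\gl(\dd,F)$ such that:
\begin{enumerate}
\item $\xi$ is not integral, its total trace is integral, and each $\xi_i$ has $d_i$ distinct eigenvalues in $F$;
\item the lattice $T=\{D\xi: D\text{ bounded}\}$ contains $\gl(\dd,\OO)$;
\item $\vol T\geq\hgt\xi_V$.
\end{enumerate}
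\end{prop}

\begin{proof}
Gaussian integration gives a constant $C>0$ such that, for all $\epsilon>0$,
\[
\epsilon^{-\dim\g}\int_{V\times V^*}e^{-|x|^2-|y|^2-|\mu(x,y)|^2/\epsilon}
=C\int_{\g}\frac{e^{-\epsilon|\xi|^2}}{\det(1+\xi_V^*\xi_V)} .
\]
To see this, write $e^{-|\mu|^2/\epsilon}$ as a Fourier transform, then integrate over $y$ and $x$.

Suppose that $I=\int_\g\det(1+\xi_V^*\xi_V)^{-1}$ is finite. The map $\mu$ is a submersion along the smooth locus of $X$, and the form $\omega=dx\,dy/d\mu$ generates $\omega_X$. Letting $\epsilon\to0$ on compact subsets of the submersive locus shows that $e^{-|x|^2-|y|^2}|\omega|^2$ is integrable on the smooth locus of $X$. Hence $\omega$ is regular on a resolution $p:\widetilde X\to X$. By Grauert--Riemenschneider vanishing, the trace map $Rp_*\omega_{\widetilde X}\to\omega_X$ is an isomorphism. So is its dual $\OO_X\to Rp_*\OO_{\widetilde X}$, contrary to our assumption. Thus $I=\infty$.

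Now $\det(1+\xi_V^*\xi_V)$ is the sum of the squared absolute values of all minors of $\xi_V$, including the empty one. Choose a smooth compactification of $\g$, with simple normal crossings boundary, on which these minors generate an invertible fractional ideal. In local coordinates the integrand is comparable to a monomial. So the divergence of $I$ gives a boundary divisor whose valuation $v$ on $\CC(\g)$ satisfies
\[
1+v(d\xi)+\hgt\xi_V\leq0.
\]
Here $\xi$ is the generic point of $\g$, which is not integral for $v$, and $d\xi$ is the constant volume form. Let $(D_l)$ be a basis of the logarithmic vector fields at the generic point of the divisor. These derivations are bounded, and the inequality reads $\deg\det(D_l\xi)\geq\hgt\xi_V$.

Adjoin the entries of a generic element $\zeta$ of $\gl(\dd)$, with the Gauss valuation, and set $D_l\zeta=0$. The $D_l$ and the partial derivatives in $\zeta$ are bounded. Replace $\xi$ by $\xi+\zeta$, which does not change $\hgt\xi_V$, and adjoin the eigenvalues. The resulting element has the three required properties.
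\end{proof}

\section{Rational singularities and weighted quivers}\label{core}

Every arrow, including a loop, has two ends. For an end $h$, let $d(h)$ be the dimension of the vertex at the \emph{other} end of the same arrow.

\begin{df}
An \emph{admissible weighting} of $(Q,\dd)$ assigns a number $\alpha_h\in[0,\frac12]$ to each end of each arrow of $\supp(\dd)$, subject to the following conditions.
\begin{enumerate}
\item[(W1)] If $d_i\geq2$, then $\sum_{h\text{ at }i}\alpha_h\,d(h)=d_i$.
\item[(W2)] The weights $\alpha,\beta$ of an arrow which is not a loop satisfy $2(\alpha+\beta)+\max(\alpha,\beta)<2$.
\item[(W3)] The weights $\alpha,\beta$ of a loop at $i$ satisfy $\alpha+\beta\leq\frac{4d_i}{5(d_i+1)}$.
\end{enumerate}
\end{df}

\begin{thm}\label{main}
Let $\dd\in\Sigma_Q$ and suppose that $(Q,\dd)$ has an admissible weighting. Then $X(Q,\dd)$ has rational singularities if, and only if, no vertex is exceptional for $\dd$.
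\end{thm}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Let $g_i$ be the number of loops at $i$, and let $w_i$ be the sum of $d(h)$ over the remaining ends at $i$. Then $-(\dd,\epsilon_i)=w_i+(2g_i-2)d_i$. Give weight $0$ to all ends at vertices of dimension $1$. For $n=d_i\geq2$, weight the ends at $i$ as follows.
\begin{itemize}
\item If $g_i\geq2$, ends of loops get $1/(2g_i)$ and the others get $0$. Then (W3) holds since $\frac12\le\frac8{15}$.
\item If $g_i=1$, the ends of the loop get $\frac{2n}{5(n+1)}$ and the others get $\frac{n(n+5)}{5(n+1)w_i}<\frac{n+4}{5w_i}$.
\item If $g_i=0$, all ends get $n/w_i$. This is at most $\frac12$ because $(\dd,\epsilon_i)\le0$.
\end{itemize}
Condition (W1) holds in each case. In Theorem \ref{A}, all weights are less than $\frac25$, which gives (W2). There is no exceptional vertex, since such a vertex has $(\dd,\epsilon_i)=0$.

In Theorem \ref{C}, condition (W2) is automatic when one of the weights is zero. Otherwise the arrow joins two vertices without loops, and there are at least three arrows between them. Hence $\alpha\beta\leq\frac19$. Say $\beta\leq\alpha$. If $\alpha\leq\frac13$, then $3\alpha+2\beta\leq\frac53$. If $\frac13\le\alpha\le\frac12$, then $3\alpha+2\beta\leq3\alpha+\frac2{9\alpha}\leq\frac{35}{18}$.
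\end{proof}

One implication of Theorem \ref{main} is Corollary \ref{exc}. For the rest of this section, we assume that $Q=\supp(\dd)$ and that $X$ does not have rational singularities. We fix $F$, $\xi$ and $T$ as in Proposition \ref{val}, and we shall find an exceptional vertex.

\subsection{Triangular coordinates}

Order the vertices so that $j<i$ implies $d_j\geq d_i$. Number the eigenvalues of each $\xi_i$ as $\lambda_{i,1},\dots,\lambda_{i,d_i}$. The corresponding invariant flag extends to an $\OO$-point of the flag variety, which lies in one of the standard affine charts. After permuting the coordinates, we can therefore write $\xi_i=u_iB_iu_i^{-1}$. Here $u_i$ is integral and lower unitriangular, and $B_i$ is upper triangular with diagonal $(\lambda_{i,a})_a$. For a derivation $D$,
\begin{equation}\label{diff}
u^{-1}(D\xi)u=DB+[u^{-1}Du,B].
\end{equation}

Order the entries $(B_i)_{ab}$ with $a<b$ by increasing $i$, then increasing $b$, then decreasing $a$. Consider the bounded derivations which kill $u$, all eigenvalues, and all entries preceding $(B_i)_{ab}$. Choose $D^i_{ab}$ among them so that $N^i_{ab}=\deg D^i_{ab}(B_i)_{ab}$ is maximal. Let $B_i^k$ be the upper left $k\times k$ block of $B_i$, and set
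\[
S_i^k=\sum_{a<b\leq k}N^i_{ab},\qquad S_i=S_i^{d_i}.
\]
For an integer $s\geq0$, let $W(s)$ be the complex vector space $F/\{f:\deg f\leq s\}$. Let $E(s)\subset W(s)$ be the span of the images of all eigenvalues.

\begin{lem}\label{tri}
Every non-trivial $\CC$-linear combination of the eigenvalues has degree at least $0$, and the $N^i_{ab}$ are non-negative integers. Moreover,
\[
\vol T\leq\sum_i\Big(S_i+\sum_{a<b}\deg(\lambda_{i,a}-\lambda_{i,b})\Big)+\sum_{s\geq0}\dim E(s).
\]
\end{lem}

\begin{proof}
Let $\mathfrak b\subset\gl(\dd)$ consist of the upper triangular elements. The operator $\operatorname{ad}B$ on $\gl(\dd)/\mathfrak b$ has determinant $\pm\prod_i\prod_{a<b}(\lambda_{i,a}-\lambda_{i,b})\neq0$. Since $u^{-1}Du$ is strictly lower triangular, \eqref{diff} lies in $\mathfrak b$ if, and only if, $Du=0$. As $T\supset\gl(\dd,\OO)$, every integral element of $\mathfrak b$ equals $DB$ for a bounded $D$ with $Du=0$. This gives the first two assertions.

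We compute $\vol T=\vol(u^{-1}Tu)$ on graded pieces. The image in $\gl(\dd)/\mathfrak b$ has volume at most the degree of the determinant above, because $u^{-1}Du$ is integral. For the diagonal part, choose a basis $(f_l)$ of the $\CC$-span of the eigenvalues, adapted to the filtration by degree. Since $\deg Df_l\le\deg f_l$, this part has volume at most $\sum_l\deg f_l=\sum_s\dim E(s)$. The strictly upper triangular part has volume $\sum_iS_i$.
\end{proof}

\subsection{Bounds on the triangular part}

\begin{lem}\label{minors}
Fix $i$ and $k\le d_i$, and write $\lambda_a=\lambda_{i,a}$. Let $P$ be a polynomial with coefficients in the field $K$ generated over $\CC$ by all eigenvalues. Assume that $P(\lambda_1),\dots,P(\lambda_k)$ are distinct. Then
\[
S_i^k+\sum_{a<b\leq k}\deg\frac{P(\lambda_a)-P(\lambda_b)}{\lambda_a-\lambda_b}\leq\sum_{l=1}^{k-1}\deg_lP(B_i^k).
\]
\end{lem}

\begin{proof}
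Let $M=P(B_i^k)$. For $a<b$, the entry $M_{ab}$ is $(B_i)_{ab}$ times the displayed quotient, plus a polynomial over $K$ in preceding entries. So the matrix $(D^i_{ab}M_{a'b'})$ is triangular, and the left-hand side is the degree of its determinant $J$. Since $J\neq0$, the $M_{ab}$ with $a<b$ are algebraically independent over $K$.

For $a<b\leq k$, let $\Delta_{ab}$ be the minor of $M$ with rows $1,\dots,a$ and columns $b-a+1,\dots,b$. Put $\Delta_{0b}=1$. The minor $\Delta_{ab}$ involves only entries $M_{a'b'}$ with $a'\le a$ and $b'\le b$. Its derivative with respect to $M_{ab}$ is $\Delta_{a-1,b-1}$. By induction no $\Delta_{ab}$ vanishes, and the chain rule gives
\[
\det(D^i_{ab}\Delta_{a'b'})=J\prod_{a<b\leq k-1}\Delta_{ab}.
\]
The derivations are bounded, so this determinant has degree at most $\sum_{a<b\le k}\deg\Delta_{ab}$. Hence $\deg J\leq\sum_{a<k}\deg\Delta_{ak}$.
\end{proof}

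Now fix two vertices $i,j$, possibly equal. Write $B=B_i$, $N_{ab}=N^i_{ab}$, $\lambda_a=\lambda_{i,a}$, $\lambda'_a=\lambda_{j,a}$ and
\[
\sigma_{aba'b'}=\deg(\lambda_a+\lambda_b-\lambda'_{a'}-\lambda'_{b'}).
\]
The next lemma shows that the triangular parts at the two ends of an arrow constrain each other.

\begin{lem}\label{column}
Let $b\leq d_i$ and $B'=B_j^k$, where either $j<i$, or $j=i$ and $k<b$. There are integers $t_a$, for $a<b$, such that
\[
\sum_{a<b}t_a=b\hgt(B^b,B')-(b-1)\hgt(B^{b-1},B')-\hgt(\lambda_b,B')
\]
and
\[
kN_{ab}\leq t_a,\qquad \binom k2N_{ab}+S_j^k+\sum_{a'<b'\leq k}\sigma_{aba'b'}\leq(k-1)t_a .
\]
\end{lem}

\begin{proof}
Let $H$ be the lattice of integral $k\times b$ matrices $x$ such that $xB^b-B'x$ is integral. Let $H'$ be the lattice of integral $b\times k$ matrices $y$ such that $B^by-yB'$ is integral. Both have colength $\hgt(B^b,B')$.

Let $L_a\subset\OO^k$ consist of the $a$-th columns $x_a$ of those $x\in H$ whose first $a-1$ columns vanish. The colengths of $L_1,\dots,L_b$ add up to $\hgt(B^b,B')$, and that of $L_b$ is $\hgt(\lambda_b,B')$. Let $L'$ consist of the last rows $y_b$ of the elements $y\in H'$. Its colength is $\hgt(B^b,B')-\hgt(B^{b-1},B')$. Define $t_a$ as the sum of the colengths of $L_a$ and $L'$. The formula for $\sum t_a$ follows.

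Fix $a<b$, take $x$ and $y$ as above, and let $D=D^i_{ab}$. Then $DB'=0$, so
\[
D\tr\big(x(B^by-yB')\big)=\tr\big(Dx\,(B^by-yB')\big)+\tr\big((xB^b-B'x)\,Dy\big)+\tr\big(x\,(DB^b)\,y\big).
\]
All terms except the last are integral, so the last is too. The matrix $DB^b$ is supported in the first $a$ rows of its last column. Thus the last term equals $(DB_{ab})\,y_bx_a$, and $\deg(y_bx_a)\leq-N_{ab}$.

Let the columns of $U$ be a basis of $L_a$, and let the rows of $U'$ be a basis of $L'$. Then $G=U'U$ has entries of degree at most $-N_{ab}$, and $\deg\det G=-t_a$. The matrices $(B'-\lambda_a)U$ and $U'(B'-\lambda_b)$ are integral by definition of $H$ and $H'$. Moreover,
\[
M:=(B'-\lambda_a)(B'-\lambda_b)=(B'-\lambda_a)U\cdot G^{-1}\cdot U'(B'-\lambda_b).
\]
For $0\leq l\leq k$, we obtain
\[
\deg_lM\leq\deg_lG^{-1}=t_a+\deg_{k-l}G\leq t_a-(k-l)N_{ab}.
\]
The case $l=0$ is the first inequality. For the second, sum over $1\le l\le k-1$ and apply Lemma \ref{minors} at the vertex $j$ with $P(z)=(z-\lambda_a)(z-\lambda_b)$.
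\end{proof}

For an arrow $e$ joining $i$ and $j$, put
\[
h_e=\hgt(B_i,B_j),\qquad h_e^0=\sum_{a,a'}\hgt(\lambda_a,\lambda'_{a'}),\qquad\varepsilon_e=h_e-h_e^0\geq0 .
\]
Then $\hgt\xi_V=\sum_eh_e$.

\begin{prop}\label{bounds}
Let $e$ join $i$ and $j$, and let $n=d_i$, $m=d_j$.
\begin{enumerate}
\item[(a)] We have $mS_i\leq(n-1)h_e$.
\item[(b)] If $j<i$, then
\[
\binom m2S_i+\binom n2S_j+\sum_{a<b,\ a'<b'}\sigma_{aba'b'}\leq(m-1)(nh_e-h_e^0).
\]
\item[(c)] If $j=i$, then
\[
\binom n2(h_e-S_i)\geq\sum_{a<b}(b-1)\deg(\lambda_a-\lambda_b)+\sum_{a<b,\ a'<b'<b}\sigma_{aba'b'}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lemma \ref{minors} with $P(z)=z-\lambda'_{a'}$ gives $S_i\leq(n-1)\hgt(B,\lambda'_{a'})$. Sum over $a'$.

(b) Take $k=m$ and sum the second inequality of Lemma \ref{column} over all $a<b$. The sum of all the $t_a$ telescopes to $nh_e-\sum_b\hgt(\lambda_b,B_j)\leq nh_e-h_e^0$.

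(c) Put $c_b=\hgt(B^b,B^b)$ and $c'_b=\hgt(B^b,B^{b-1})$. Define the lattice of last rows $L'$ as in the previous proof, once with $B'=B^b$ and once with $B'=B^{b-1}$. The colengths are $c_b-c_b'$ and $c_b'-c_{b-1}$. Deleting the last column of $y$ projects the first lattice into the second. Hence $2c'_b\leq c_b+c_{b-1}$.

Take $k=b-1$ in Lemma \ref{column}, add the two inequalities and sum over $a<b$. This gives
\begin{align*}
\binom b2S_i^b-\binom{b-1}2S_i^{b-1}+\sum_{a<b,\ a'<b'<b}\sigma_{aba'b'}
&\leq(b-1)\big(bc_b'-(b-1)c_{b-1}-\hgt(\lambda_b,B^{b-1})\big)\\
&\leq\binom b2c_b-\binom{b-1}2c_{b-1}-(b-1)\sum_{a<b}\deg(\lambda_a-\lambda_b),
\end{align*}
where $b$ is fixed in the sums. Now sum over $2\le b\le n$.
\end{proof}

\subsection{Two counting lemmas}

The terms $\sigma_{aba'b'}$ can be small when the eigenvalues satisfy additive relations. We control this loss by elementary counts.

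Let $\ell_1,\dots,\ell_n$ be a family of points in a complex vector space. Let $\nu(z)$ be the multiplicity of the value $z$, let $r$ be the number of pairs $a<b$ with $\ell_a\neq\ell_b$, and let $E$ be the span of the differences. Given a vector $z_0$, a \emph{mirror pair} is a set $\{z,z'\}$ with $z\neq z'$ and $z+z'=z_0$, which contains a value of the family. The differences $z-z'$ of the mirror pairs span a space containing $E$. Let $M$ be the sum of $\min(\nu(z),\nu(z'))$ over all mirror pairs.

\begin{lem}\label{mirror}
The number of pairs $a<b$ with $\ell_a+\ell_b\neq z_0$ is at least $r-M$. Moreover, $M\leq2r/n$.
\end{lem}

\begin{proof}
That number equals $r$ plus the sum, over all mirror pairs, of
\[
\binom{\nu(z)}2+\binom{\nu(z')}2-\nu(z)\nu(z')=\binom{|\nu(z)-\nu(z')|}2-\min(\nu(z),\nu(z')).
\]
For the second claim, each mirror pair contributes at least $n\min(\nu(z),\nu(z'))$ to $2r=\sum_z\nu(z)(n-\nu(z))$.
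\end{proof}

Consider a second family $\ell'_1,\dots,\ell'_m$, with data $\nu',r',E'$. The two families are \emph{linked} if the differences $\ell_a-\ell'_{a'}$ lie in $E+E'$. They are \emph{constant} if all $n+m$ points coincide.

\begin{lem}\label{count}
Assume $2\leq n\leq m$. Let $\gamma$ be the proportion of pairs $(a,a')$ with $\ell_a\neq\ell'_{a'}$. Let $\sigma$ be the proportion of quadruples $(a<b,\ a'<b')$ with $\ell_a+\ell_b\neq\ell'_{a'}+\ell'_{b'}$. Let $0\le\rho\leq\dim(E+E')/E'$ and $0\le\rho'\leq\dim E'$. Put $x=2(r+\rho)/n^2$, $x'=2(r'+\rho')/m^2$ and
\[
\Phi(\alpha,\beta)=2\Big(1-\tfrac{n-1}n\alpha-\tfrac{m-1}m\beta\Big)\gamma+\tfrac{n-1}n\min(\alpha,\beta)\,\sigma-\alpha x-\beta x'.
\]
Suppose that $\alpha,\beta\in[0,\frac12]$ satisfy (W2). Then $\Phi=0$ if the families are constant, and $\Phi>0$ otherwise. If they are not linked, then $\Phi>2/(nm)$.
\end{lem}

\begin{proof}
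The constant case is clear. Let $k$ be the number of values of $\ell$, and let $q$ be the number of those which are not values of $\ell'$. Put $\delta=\sum_z(\nu(z)/n-\nu'(z)/m)^2$. The definitions give
\[
2\gamma=\delta+\frac{2r}{n^2}+\frac{2r'}{m^2},\qquad\delta\geq\frac q{n^2},\qquad\rho\leq\min(q,k-1),\qquad k-1\leq n\gamma,\qquad\rho'\leq m\gamma .
\]
Comparing total masses shows that $\delta=q/n^2$ only if $\nu/n=\nu'/m$. Put $t=0$ if $k=1$, and $t=\frac12\min(k-q,2)$ otherwise. Put $y=r'/\binom m2$ and $\eta=(\frac1n-\frac1m)y+2t/m^2\geq0$. We claim that
\begin{align}
x&\leq\tfrac{n-1}n\sigma+\tfrac2n\gamma,\label{i1}\\
x'&\leq\tfrac{n-1}n\sigma+\tfrac2m\gamma+\eta,\label{i2}\\
x+x'+\eta&\leq2\big(1+\tfrac1n+\tfrac1m\big)\gamma,\label{i3}
\end{align}
and that \eqref{i3} is strict unless $\nu/n=\nu'/m$.

\emph{Proof of \eqref{i1}.} Fix $a'<b'$ and take $z_0=\ell'_{a'}+\ell'_{b'}$. There are at least $\rho$ mirror pairs for $\ell$ other than $\{\ell'_{a'},\ell'_{b'}\}$. Each of them satisfies $1+\min(\nu(z),\nu(z'))\leq\nu(z)+\nu(z')$. For the remaining pair, if it occurs, we bound the minimum by the mean. Hence
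\[
\rho+M\leq n-\tfrac12\big(\nu(\ell'_{a'})+\nu(\ell'_{b'})\big).
\]
This also holds if $\ell'_{a'}=\ell'_{b'}$, as this point then lies in no mirror pair. The right-hand side has average $n\gamma$ over $a'<b'$. Lemma \ref{mirror} now gives $\binom n2\sigma\geq r+\rho-n\gamma$, which is \eqref{i1}.

\emph{Proof of \eqref{i2}.} Exchange the two families in this argument. The pair $\{\ell_a,\ell_b\}$ may now contribute $1$ to $\rho'$. If it is a mirror pair for $\ell'$, then
\[
1+\min(\nu'(\ell_a),\nu'(\ell_b))\leq\tfrac12(\nu'(\ell_a)+\nu'(\ell_b))+t.
\]
Indeed, $t=1$ if both multiplicities are positive, and $t\geq\frac12$ if one is. We obtain $x'\leq\frac{m-1}m\sigma+\frac2m\gamma+2t/m^2$. Also $x'\leq\frac{m-1}my+\frac2m\gamma$, since $\rho'\le m\gamma$. A convex combination of these two bounds gives \eqref{i2}.

\emph{Proof of \eqref{i3}.} The quantity $\mathbf 1_{\ell_a\neq\ell'_{a'}}+\mathbf 1_{\ell_a\neq\ell'_{b'}}-\mathbf 1_{\ell'_{a'}\neq\ell'_{b'}}$ is non-negative. It is at least $1$ if $\ell_a$ is not a value of $\ell'$. Averaging gives $2\gamma-y\geq q/n$, whence $2\rho+ny\leq q+2n\gamma$. Considering the cases $k-q=0$, $k-q=1$ and $k-q\geq2$, we find $\rho+t\leq k-1+q/2$, whence $2\rho+2t\leq q+2n\gamma$. Combine these two inequalities with weights $1-n/m$ and $n/m$. This yields
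\[
2\rho/n^2+\eta\leq q/n^2+2\gamma/n\leq\delta+2\gamma/n.
\]
Since $x+x'=2\gamma-\delta+2\rho/n^2+2\rho'/m^2$ and $\rho'\le m\gamma$, we get \eqref{i3} and the claim about strictness.

\emph{Conclusion.} Let $\Gamma$ be the locus $2(\alpha+\beta)+\max(\alpha,\beta)=2$ in $[0,\frac12]^2$. It is the broken line through $(\frac12,\frac14)$, $(\frac25,\frac25)$ and $(\frac14,\frac12)$, and $\Phi$ is affine on each of its two segments. At these three points, $\Phi\geq0$ follows respectively from
\[
\tfrac14\big(\eqref{i1}+\eqref{i3}\big),\qquad\tfrac15\big(\eqref{i1}+\eqref{i2}+\eqref{i3}\big),\qquad\tfrac14\big(\eqref{i2}+\eqref{i3}\big).
\]
So $\Phi\geq0$ on $\Gamma$, and the inequality is strict unless $\nu/n=\nu'/m$.

Since $\sigma\leq2\gamma$, the function $\Phi$ decreases at rate at least $x$ in $\alpha$ and at least $x'$ in $\beta$. From a point satisfying (W2), one reaches $\Gamma$ by moving a positive distance towards $(\frac12,\frac12)$. If $\nu/n=\nu'/m$ and the families are not constant, then $x,x'>0$. Thus $\Phi>0$ in all non-constant cases.

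If the families are not linked, then $\gamma=\sigma=1$. We always have $x\leq1+\frac1n-\frac2{n^2}$, and similarly for $x'$. On $\Gamma$ this gives
\[
\Phi\geq\frac{\alpha-\min(\alpha,\beta)}n+\frac\beta m+\frac{2\alpha}{n^2}+\frac{2\beta}{m^2}\geq\frac{n\max(\alpha,\beta)+4\sqrt{\alpha\beta}}{nm}\geq\frac{\frac45+\sqrt2}{nm}>\frac2{nm},
\]
because $\alpha\beta\geq\frac18$ there. We conclude by monotonicity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Average Lemma \ref{tri} and Proposition \ref{bounds} over all numberings of the eigenvalues. From now on, $S_i$ denotes its average value. Apart from the $S_i$, only the right-hand side of Proposition \ref{bounds}(c) depends on the numbering.

For $s\geq0$, each vertex $i$ has a family of eigenvalues in $W(s)$, with data $r_i(s)$ and $E_i(s)$ as above. By Lemma \ref{tri}, the degree of a non-trivial linear combination of eigenvalues is the number of $s\geq0$ for which it is non-zero in $W(s)$. Put
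\[
\rho_i(s)=\dim\sum_{j\leq i}E_j(s)-\dim\sum_{j<i}E_j(s),\qquad\Theta_i=S_i+\sum_s\big(r_i(s)+\rho_i(s)\big).
\]
Call an arrow linked, or constant, at level $s$ if the families at its two ends are. Let $c(s)$ be the number of connected components of the subquiver formed by all vertices and the linked arrows.

The total trace is integral, so $E(s)$ is spanned by differences of eigenvalues. Modulo $\sum_iE_i(s)$, the eigenvalues take at most $c(s)$ values. Lemma \ref{tri} therefore gives
\begin{equation}\label{volume}
\vol T\leq\sum_i\Theta_i+\sum_s(c(s)-1).
\end{equation}
For an arrow $e$ with weight $\alpha$ at $i$ and $\beta$ at $j$, put $C_e=\alpha\frac{d_j}{d_i}\Theta_i+\beta\frac{d_i}{d_j}\Theta_j$. As $\Theta_i=0$ when $d_i=1$, condition (W1) gives $\sum_eC_e=\sum_i\Theta_i$.

\begin{prop}\label{arrow}
For each arrow $e$, there are $\kappa_e>0$ and numbers $R_e(s)$ such that
\[
h_e-C_e\geq\kappa_e\varepsilon_e+\sum_sR_e(s)
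\]
and the following hold at each level $s$.
\begin{enumerate}
\item $R_e(s)=0$ if $e$ is constant, and $R_e(s)>0$ otherwise.
\item If $e$ is not linked, then $R_e(s)\geq1$. In case of equality, the ends of $e$ have dimensions $(1,1)$ or $(1,2)$. In the second case, the end of dimension $2$ has weight $\frac12$ and its two eigenvalues are distinct in $W(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ join $i$ and $j$ with $j\leq i$, so that $n=d_i\leq m=d_j$. We omit $s$ from the notation.

\emph{Case $n=m=1$.} Here $C_e=0$. Take $\kappa_e=1$, and let $R_e$ be $0$ if $e$ is constant and $1$ otherwise.

\emph{Case $n=1<m$.} Let $l$ be the number of eigenvalues at $j$ which differ in $W(s)$ from the eigenvalue at $i$. Then $h_e^0=\sum_sl$, and $S_j\le(m-1)h_e$ by Proposition \ref{bounds}(a). So we can take $\kappa_e=1-\beta\frac{m-1}m$ and
\[
R_e=l-\tfrac\beta m\big((m-1)l+r_j+\rho_j\big).
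\]
The bounds $r_j\leq(m-1)l$ and $\rho_j\leq l$ give $R_e\geq l/(2m)$. If $e$ is not linked, then $l=m$. The bounds $r_j\leq\binom m2$ and $\rho_j\leq m-1$ then give $R_e\geq1+\frac{(m-1)(m-2)}{4m}$. The value $1$ requires $m=2$, $\beta=\frac12$ and $r_j=1$.

\emph{Case $2\leq n\leq m$, $j<i$.} Write $\bar S_i=S_i/\binom n2$ and $\bar S_j=S_j/\binom m2$. Use the notation of Lemma \ref{count}, with $\rho=\rho_i$ and $\rho'=\rho_j$. Parts (a) and (b) of Proposition \ref{bounds} read
\[
\bar S_i,\ \bar S_j\leq\frac{2h_e}{nm},\qquad\bar S_i+\bar S_j+\sum_s\sigma\leq\frac4{nm}\Big(h_e+\frac{\varepsilon_e}{n-1}\Big).
\]
Put $\alpha'=\frac{n-1}n\alpha$, $\beta'=\frac{m-1}m\beta$ and $\tau=\frac{n-1}n\min(\alpha,\beta)$. Then
\[
C_e=\frac{nm}2\Big(\alpha'\bar S_i+\beta'\bar S_j+\sum_s(\alpha x+\beta x')\Big),\qquad h_e^0=nm\sum_s\gamma.
\]
Combine the three bounds with the non-negative coefficients $\alpha'-\tau$, $\beta'-\tau$ and $\tau$. We obtain the required inequality with $R_e=\frac{nm}2\Phi(\alpha,\beta)$ and
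\[
\kappa_e=1-\alpha'-\beta'-\frac{2\tau}{n-1}\geq1-\alpha-\beta-\frac{\min(\alpha,\beta)}n>0,
\]
where the last step uses (W2). Properties 1 and 2 follow from Lemma \ref{count}.

\emph{Case $i=j$, $n\geq2$.} A loop is always linked, so only property 1 is at stake. Put $\bar r=r_i/\binom n2$, and consider the average of Proposition \ref{bounds}(c). Each $\deg(\lambda_a-\lambda_b)$ has average $\sum_s\bar r$. So has each of the $2\binom n3$ terms $\sigma_{aba'b'}$ with $a\in\{a',b'\}$. Each of the other $3\binom n4$ terms has average at least $\frac{n-4}{n-2}\sum_s\bar r$. To see this, fix $\lambda_{a'},\lambda_{b'}$ and apply Lemma \ref{mirror} to the remaining $n-2$ eigenvalues. We obtain $S_i\leq h_e-K_n\sum_s\bar r$, where
\[
K_2=1,\qquad K_n=\frac{4n-5}3+\frac{(n-3)(n-4)}4\quad(n\geq3).
\]
Since $h_e^0=\sum_s2r_i$, we can take $\kappa_e=1-\alpha-\beta$ and
\[
R_e=2r_i-(\alpha+\beta)(3r_i-K_n\bar r+\rho_i).
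\]
Every eigenvalue differs from at least $\rho_i$ others, so $\rho_i\leq2r_i/n$. Also $K_n>(n-1)^2/4$. If $r_i>0$, it follows that $3r_i-K_n\bar r+\rho_i<\frac{5(n+1)}{4n}\cdot2r_i$. Hence $R_e>0$ by (W3).
\end{proof}

We can now finish the proof of Theorem \ref{main}. Propositions \ref{val} and \ref{arrow}, together with \eqref{volume}, give
\[
0\geq\hgt\xi_V-\vol T\geq\sum_e\kappa_e\varepsilon_e+\sum_s\Big(\sum_eR_e(s)-c(s)+1\Big).
\]
As $Q$ is connected, at least $c(s)-1$ arrows are not linked at level $s$. Thus every term on the right is non-negative, and so all of them vanish. In particular, $\varepsilon_e=0$ for all $e$. At each level, exactly $c(s)-1$ arrows are not linked. These are therefore bridges, they have $R_e(s)=1$, and all other arrows are constant.

The element $\xi$ is not integral, its total trace is integral, and $\g$ acts faithfully. Hence $\sum_eh_e^0=\hgt\xi_V>0$, and some arrow is not constant at level $0$. It is a bridge, so its ends cannot both have dimension $1$. By Proposition \ref{arrow}, one of its ends is a vertex $j$ of dimension $2$ whose eigenvalues are distinct in $W(0)$.

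No arrow at $j$ is then constant at level $0$. So each of them is a bridge leading to a vertex of dimension $1$, with weight $\frac12$ at $j$. By (W1) there are exactly four such arrows, and $j$ is exceptional. \qed

\section{Sharpness and applications}\label{appl}

\subsection{A necessary condition}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\OO=\CC[[t]]$ and $A=\OO/(t^3)$. Choose subspaces $U_i\subset\CC^{d_i}$ of dimension $\lfloor d_i/2\rfloor$, and let $L_i\subset\OO^{d_i}$ be the preimage of $U_i$. Let $\g'\subset\g(\CC((t)))$ and $V'\subset V(\CC((t)))$ be the lattices of elements preserving the collection $(L_i)$. In bases adapted to the $U_i$, the components of elements of $t\g'$ and $tV'$ have block form
\[
\begin{pmatrix}t\OO&\OO\\t^2\OO&t\OO\end{pmatrix}.
\]
The image of $t\g'$ in $\g(A)$ has dimension $2\dim\g>0$. A general element $\xi$ of it determines the $U_i$, which are the images of the $\xi_i\bmod t$. Letting the $U_i$ vary, we get a constructible set $Z\subset\g(A)\setminus\{0\}$ of dimension $2\dim\g+\sum_i\lfloor d_i^2/4\rfloor$.

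We have $t^2V(\OO)\subset tV'\subset V(\OO)$ and $\xi_V(tV')\subset t^2V'$. So the rank of $\xi$ on $V(A)$ is at most
\[
\dim V(\OO)/tV'+\dim t^2V'/t^3V(\OO)=2\dim V.
\]
Lemma \ref{obstr} forces $\dim Z<2\dim V$, which is the stated inequality.

Let $\varrho$ be the spectral radius of the adjacency matrix of the double quiver. Then $2(1-\langle\dd,\dd\rangle)\leq2+(\varrho-2)\sum_id_i^2$. Consequently, if $\varrho<9/4$, only finitely many $\dd\in\Sigma_Q$ give rational singularities.

Shearer \cite{She89} proved that spectral radii of simple graphs are dense in $[\sqrt{2+\sqrt5},\infty)$, and $\sqrt{2+\sqrt5}<9/4$. Given $0<c<1/4$, we can thus choose a connected quiver without loops with $2+c<\varrho<9/4$. All large integer vectors in a small open cone around the Perron eigenvector satisfy $-(\dd,\epsilon_i)>cd_i$ for every $i$. They lie in $\Sigma_Q$ by Proposition \ref{CB}, and all but finitely many of them give non-rational singularities.
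\end{proof}

\begin{exmp}
Let $\delta$ be the minimal imaginary root of an extended Dynkin quiver $Q'$. In types $\widetilde D$ and $\widetilde E$, the variety $X(Q',\delta)$ does not have rational singularities, although its quotient is a Kleinian singularity. This follows from Corollary \ref{exc} for $\widetilde D_4$, and from Theorem \ref{B} in the other cases.

Suppose next that $Q'$, of any type, is a proper full subquiver of a connected quiver $Q$. Let $j$ be a vertex outside $Q'$ and adjacent to it. For large $n$, the vector $\dd=n\delta+2\epsilon_j$ lies in $\Sigma_Q$ and has no exceptional vertex. Since $\langle\dd,\dd\rangle$ is linear in $n$, it violates the inequality of Theorem \ref{B}. So neither single loops nor double arrows between vertices without loops can be allowed in property (H).
\end{exmp}

\subsection{Moduli of objects in 2-Calabi-Yau categories}

We use the notion of a quotient stack coming from a 2-Calabi-Yau category, defined in \cite[\S2.5]{Ver24}. An object $M$ is \emph{rigid} if $\ext^1(M,M)=0$. Total negativity excludes rigid simple objects, whereas the following result allows them.

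\begin{cor}
Let $[Y/G]$ be a quotient stack coming from a 2-Calabi-Yau category, such that simple objects are dense in $Y/\!\!/G$. Suppose that at every closed point the simple summands satisfy $\ext^1(M,M)\neq2$, and $\ext^1(M,M')\notin\{1,2\}$ whenever $M$ and $M'$ are both rigid. Then $Y$ is a local complete intersection. It has rational singularities if, and only if, none of its auxiliary quivers has an exceptional vertex.
\end{cor}

\begin{proof}
By \cite[Thm. 5.11]{Dav21}, near a closed orbit $Y$ is equivalent in the smooth topology to $X(Q',\ee)$ near $0$. Here the double of the auxiliary quiver $Q'$ is the Ext-quiver, and $\ee$ records the multiplicities. Density of simple objects gives $\ee\in\Sigma_{Q'}$, as in \cite[\S4.1]{Ver24}. The hypothesis says that $Q'$ has property (H).

If the non-rational locus of the cone $X(Q',\ee)$ is non-empty, it contains $0$. If that of $Y$ is non-empty, it contains a closed orbit. We conclude by Theorem \ref{C}.
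\end{proof}

For sheaves on a projective K3 surface, exceptional vertices cannot occur under these hypotheses. The four neighbours of such a vertex would give four pairwise orthogonal Mukai vectors of positive square. This is impossible, because the algebraic Mukai lattice has positive index $2$.

\subsection{Counts of jets}

By \cite[\S4.2]{Ver24}, normalized counts of jets converge in large characteristic for any $\mathbb Z$-scheme of finite type whose geometric generic fiber is an equidimensional local complete intersection with rational singularities. The limit is the canonical $p$-adic volume of the scheme. Theorem \ref{main} therefore yields the following.

\begin{cor}
Suppose that $\dd\in\Sigma_Q$ has an admissible weighting and no exceptional vertex. This is the case under the hypotheses of Theorem \ref{A}. Then, for every finite field $\mathbb F_q$ of large enough characteristic, the sequence
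\[
q^{-n\dim X(Q,\dd)}\cdot\sharp X(Q,\dd)(\mathbb F_q[t]/(t^n)),\qquad n\geq1,
\]
converges to the canonical $p$-adic volume of $X(Q,\dd)$.
\end{cor}

\end{document}
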